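\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\def\R{{\mathbf R}}
\def\N{{\mathbf N}}
\def\C{{\mathbf C}}
\def\P{{\mathbf P}}
\def\1{{\bf 1}}
\def\A{{\mathcal A}}
\newcommand{\ph}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[On the regularization of mixed Monge-Amp\`ere products]{On the regularization of mixed Monge-Amp\`ere products with analytic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of L\"ark\"ang, Sera and Wulcan that mixed Monge-Amp\`ere products of quasiplurisubharmonic functions with analytic singularities are limits of smooth forms along admissible paths. The proof uses neither residue currents nor resolution of singularities. It rests on an exact formula for the error made in regularizing one factor, and it gives a rate of convergence.
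\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $X$ be a complex manifold and let $d^c=(\partial-\bar\partial)/(4\pi i)$. By the work of Bedford and Taylor, \cite{BT1,BT2}, the rule $dd^cu\wedge T=dd^c(uT)$ defines mixed Monge-Amp\`ere products of locally bounded plurisubharmonic (psh) functions, and these products are continuous along decreasing sequences. For unbounded functions the rule has to be modified, and only special regularizations can be expected to converge.

A function $\ph$ is \emph{quasiplurisubharmonic (qpsh) with analytic singularities} if near each point
\begin{equation}\label{as}
\ph=c\log|f|^2+v,
\end{equation}
with a constant $c>0$, a holomorphic tuple $f\not\equiv0$, and a smooth function $v$. Its \emph{unbounded locus} is $Z=\{f=0\}$. Following Andersson and Wulcan, \cite{AW}, and L\"ark\"ang, Raufi, Sera and Wulcan, \cite{LRSW}, one sets
\begin{equation}\label{prod}
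dd^c\ph\wedge T:=dd^c\big(\ph\1_{X\setminus Z}T\big).
\end{equation}
Starting from $T=1$ and working from right to left, this gives currents $(dd^c\ph_r)^{m_r}\wedge\cdots\wedge(dd^c\ph_1)^{m_1}$. They depend on the order of the factors, so a regularization has to treat the factors at different speeds.

\begin{df}\label{df:rho}
Fix a smooth convex increasing function $\rho$ on $\R$ that is constant near $-\infty$ and is the identity near $+\infty$. For $j\in\R$ put $\rho_j(t)=\rho(t+j)-j$.
\end{df}

Then $\rho_j\circ\ph$ is smooth on $X$ and constant near $Z$.

\begin{df}\label{df:adm}
An \emph{admissible path} is a sequence $(j_1,\dots,j_r)\colon\N\to\R^r$ along which $j_r\to\infty$ and $j_k-qj_{k+1}\to\infty$ for all $k<r$ and all $q\geq0$.
\end{df}

The purpose of this note is to give a simple proof of the following result of L\"ark\"ang, Sera and Wulcan, \cite[Theorem~1.4]{LSW}.

\begin{thm}\label{main}
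Let $\ph_1,\dots,\ph_r$ be qpsh with analytic singularities and let $m_1,\dots,m_r\geq1$. Along every admissible path,
\[
\big(dd^c(\rho_{j_r}\circ\ph_r)\big)^{m_r}\wedge\cdots\wedge\big(dd^c(\rho_{j_1}\circ\ph_1)\big)^{m_1}
\to(dd^c\ph_r)^{m_r}\wedge\cdots\wedge(dd^c\ph_1)^{m_1}
\]
in the sense of currents.
\end{thm}

There is also a global version. Given smooth closed $(1,1)$-forms $\theta$ and $\eta$, one defines, see \cite{LRSW,LSW},
\begin{equation}\label{global}
[\theta+dd^c\ph]_\eta\wedge T:=\theta\wedge\1_{X\setminus Z}T+dd^c\big(\ph\1_{X\setminus Z}T\big)+\eta\wedge\1_ZT,
\end{equation}
and forms powers and products by iteration. The next result is \cite[Theorem~1.6]{LSW}; in that paper it is used to approximate Chern and Segre currents.

\begin{thm}\label{twisted}
Let $\ph_k$ and $m_k$ be as in Theorem~\ref{main}, and let $\theta_1,\dots,\theta_r$ be smooth closed $(1,1)$-forms. Along every admissible path,
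\begin{multline*}
\big(\theta_r+dd^c(\rho_{j_r}\circ\ph_r)\big)^{m_r}\wedge\cdots\wedge\big(\theta_1+dd^c(\rho_{j_1}\circ\ph_1)\big)^{m_1}\\
\to[\theta_r+dd^c\ph_r]^{m_r}_{\theta_r}\wedge\cdots\wedge[\theta_1+dd^c\ph_1]^{m_1}_{\theta_1}.
\end{multline*}
\end{thm}

Both are special cases of \cite[Theorem~4.1]{LSW}, which allows arbitrary $\eta_k$. We prove that theorem in full, together with an error estimate, as Theorem~\ref{general} below.

\medskip

The case $r=1$ is due to Andersson, B\l{}ocki and Wulcan, \cite{ABW}, and B\l{}ocki, \cite{B2}, and a proof of it without resolution of singularities was given by Andersson, Witt Nystr\"om and Wulcan, \cite{AWW}. For $r\geq2$ the difficulty is to pass from iterated limits to limits along a path, and the only earlier proof that we know of is the one in \cite{LSW}. There the singularities are resolved and the forms are expanded in products of regularized principal value and residue currents. The passage to a path is then made by a variant of a theorem of L\"ark\"ang and Samuelsson Kalm, \cite[Theorem~11]{LS}. The proof of that theorem is an analysis of monomial residue integrals in several parameters, in the tradition of Coleff and Herrera, \cite{CH}, and Passare, \cite{P}.

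Here we consider only one parameter at a time. Replacing the $k$th regularized factor by its limit causes an error $O(e^{-\delta j_k})$ on test forms of bounded $C^2$-norm. The factors to its left may be absorbed in the test form, at the cost $O(e^{M(j_{k+1}+\cdots+j_r)})$. Admissibility makes the product of these two bounds tend to $0$, and a telescoping sum finishes the proof. Apart from calculus, only textbook facts about analytic sets and their integration currents are used.

Some of the ingredients have earlier sources. The use of a primitive of $(\rho')^\ell$ in Section~\ref{one} comes from the proof of \cite[Theorem~3.1]{ABW}, where it is traced to \cite{B1}, and the binomial expansion in that section is as in \cite[Lemma~4.3]{LSW}. Describing the products as direct images from a modification goes back to \cite{AW,LRSW}, and our class $\A$ is a variant of the generalized cycles in \cite{AESWY}. Rates of convergence for regularized residue currents of complete intersections were obtained in \cite{BS,LS}. No result from these papers is used in the proof.

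\begin{remark}
As in the theorems of \cite{LSW}, the function $v$ in \eqref{as} is smooth. We make no claim about the case where it is merely bounded.
\end{remark}

In Section~\ref{int} we show that $e^{-\delta\ph}$ is integrable with respect to the currents $\1_{X\setminus Z}T$ that occur in \eqref{prod} and \eqref{global}. This gives the rate of convergence for one factor, which is the subject of Section~\ref{one}. The theorems are proved in Section~\ref{several}.

\section{Integrability with respect to mixed Monge-Amp\`ere products}\label{int}

In this section we show that the products are locally built from integration currents, and deduce an integrability property. We use the following standard facts about an analytic set $V$ of pure dimension $d$, see \cite[Sections~II.4 and~III.2]{D}.
\begin{itemize}
\item \emph{Local parametrization.} In generic linear coordinates centered at a point of $V$, each coordinate projection to $\C^d$ maps a neighborhood of the point in $V$ onto a polydisc as a finite branched covering.
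\item \emph{Lelong's theorem.} Integration over $V$ is a closed positive current $[V]$.
\item \emph{The support theorem.} A closed positive current of bidimension $(d,d)$ with support in $V$ is a linear combination of the integration currents of the irreducible components of $V$.
\end{itemize}
Our first lemma is well known, but we include the proof.

\begin{lma}\label{classical}
Let $V$ be an analytic set of pure dimension $d$ near $0\in\C^n$, and let $g$ be a holomorphic function whose zero set is nowhere dense in $V$. Then $|g|^{-\delta}$ is integrable on $V$ near $0$ for all small $\delta>0$.
\end{lma}

\begin{proof}
We may assume that $d\geq1$, $0\in V$, $g(0)=0$ and $|g|\leq1$. In generic coordinates, the volume measure on $V$ is the sum of the pullbacks of Lebesgue measure under the branched coverings $\pi$ given by local parametrization. Fix $\pi$. The product $G(z)$ of the values of $g$ on the fiber over $z$, counted with multiplicity, is holomorphic and not identically zero, and $|G\circ\pi|\leq|g|$. It is therefore enough to integrate $|G|^{-\delta}$ near $0\in\C^d$. By the Weierstrass preparation theorem, after a linear change of variables $G$ is a unit times $\prod_{s=1}^{\mu}(z_1-\zeta_s(z'))$. Hence $|G|^{-\delta}\leq C\sum_s|z_1-\zeta_s(z')|^{-\mu\delta}$, which is integrable by Fubini's theorem if $\mu\delta<2$.
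\end{proof}

In the rest of this section and in the next, $X$ is a domain in $\C^n$ on which
\begin{equation}\label{local}
\ph_k=c_k\log|f_k|^2+v_k,\qquad k=1,\dots,r,
\end{equation}
as in \eqref{as}. After appending zeros, all the $f_k$ take values in the same $\C^{N+1}$. Let $p\colon Y=X\times(\P^N)^r\to X$ be the projection, and consider the analytic set
\[
W=\big\{(x,[w_1],\dots,[w_r])\in Y:\ f_k(x)\in\C w_k\text{ for all }k\big\}.
\]

\begin{df}\label{df:A}
Let $\A$ be the space of currents on $X$ of the form
\begin{equation}\label{rep}
T=\sum_i p_*\big(\beta_i\wedge[V_i]\big),
\end{equation}
where the $V_i$ form a locally finite family of irreducible analytic subsets of $W$, and each $\beta_i$ is a smooth closed form on $Y$ of bidegree $(\kappa_i,\kappa_i)$.
\end{df}

Since $p$ is proper, the sum is locally finite on $X$. The currents in $\A$ have measure coefficients and are annihilated by $d$ and $d^c$, and $\A$ is stable under multiplication by smooth closed $(1,1)$-forms. Moreover $1\in\A$. Indeed, over the set where no $f_k$ vanishes, $W$ is the graph of $([f_1],\dots,[f_r])$; the closure $\Gamma$ of this graph is an irreducible component of $W$, and $p_*[\Gamma]=1$.

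We write $|S|$ for the sum of the total variations of the coefficients of a current $S$.

\begin{prop}\label{structure}
Let $\ph$ be one of the $\ph_k$, with unbounded locus $Z$. Let $T\in\A$ and $S=\1_{X\setminus Z}T$. Then
\begin{enumerate}
\item[(i)] $S\in\A$;
\item[(ii)] for each compact $K\subset X$ there is a $\delta>0$ such that $\int_Ke^{-\delta\ph}\,d|S|<\infty$;
\item[(iii)] $dd^c(\ph S)\in\A$.
\end{enumerate}
\end{prop}

Since $\ph$ is locally bounded above, (ii) shows that $\ph$ is locally integrable with respect to $|S|$, so $\ph S$ is an ordinary product of a function and a current of order zero. In \cite{LRSW,LSW} it is defined as a limit along smooth functions decreasing to $\ph$, which gives the same current by dominated convergence.

\begin{proof}
We drop the index $k$. By local finiteness it suffices to treat a single term $T=p_*(\beta\wedge[V])$. If $V\subset p^{-1}Z$, then $S=0$. Otherwise $V\cap p^{-1}Z$ is a nowhere dense null set in $V$, since $V$ is irreducible, and so $S=T$. This proves (i), and we may assume that we are in the second case.

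Some component $g$ of $f\circ p$ does not vanish identically on $V$, so
\[
\int_Ke^{-\delta\ph}\,d|S|\leq C\int_{V\cap p^{-1}K}|g|^{-2c\delta}.
\]
As $p^{-1}K$ is compact, (ii) follows from Lemma~\ref{classical}. In the same way $p^*\ph$ is locally integrable on $V$.

For (iii), let $f^s$ and $w^s$ denote the components of $f$ and $w$. On $W\cap\{w^s\neq0\}$ we have $f=f^sw/w^s$. Thus, on this set, $p^{-1}Z$ is given by $f^s=0$, and
\[
p^*\ph=c\log|f^s|^2+\psi_s,\qquad\text{where }\psi_s=c\log|w/w^s|^2+p^*v.
\]
The function $\psi_s$ is smooth on $\{w^s\neq0\}$, and the forms $dd^c\psi_s$ glue to a smooth closed form $\omega$ on $Y$. Hence the current $R=dd^c(p^*\ph\,[V])-\omega\wedge[V]$ is locally equal to
\[
c\,dd^c\big(\log|f^s|^2[V]\big)=\lim_{\epsilon\to0}c\,dd^c\log(|f^s|^2+\epsilon)\wedge[V].
\]
So $R$ is closed and positive, and it is supported on $V\cap p^{-1}Z$, which is empty or of pure codimension one in $V$. By the support theorem $R=\sum\lambda_D[D]$, where $D$ runs over the irreducible components of this set; this is the Poincar\'e-Lelong formula on $V$. Therefore
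\[
dd^c(\ph S)=p_*\big(\beta\wedge\omega\wedge[V]\big)+\sum_D\lambda_D\,p_*\big(\beta\wedge[D]\big)\in\A.\qedhere
\]
\end{proof}

In particular, \eqref{prod} and \eqref{global} map $\A$ to itself, so all the products in the introduction are well defined and belong to $\A$.

\section{Regularization of a single factor}\label{one}

In this section $\ph=c\log|f|^2+v$ is one of the functions \eqref{local}, $Z$ is its unbounded locus, $\theta$ and $\eta$ are smooth closed $(1,1)$-forms, and $m\geq1$. We put $\gamma=\theta-\eta$ and
\[
a_j=\rho_j'(\ph)\,\gamma+dd^c\rho_j(\ph),\qquad\alpha_j=(\eta+a_j)^m.
\]
These are smooth forms on $X$, and $a_j$ vanishes near $Z$. We show that $\alpha_j\wedge T$ converges at an exponential rate, and that $\alpha_j$ grows at most exponentially.

\begin{lma}\label{rate}
Let $T\in\A$ and let $K\subset X$ be compact. There are $C,\delta>0$ such that
\[
\big|\big\langle\alpha_j\wedge T-[\theta+dd^c\ph]^m_\eta\wedge T,\ \xi\big\rangle\big|\leq Ce^{-\delta j}\|\xi\|_{C^2}
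\]
for all $j\geq0$ and all test forms $\xi$ with support in $K$.
\end{lma}

\begin{proof}
Define an operator $A$ on $\A$ by
\[
AT=\gamma\wedge\1_{X\setminus Z}T+dd^c\big(\ph\1_{X\setminus Z}T\big).
\]
Then $[\theta+dd^c\ph]_\eta\wedge T=\eta\wedge T+AT$, and $A$ commutes with multiplication by $\eta$. By the binomial theorem,
\[
\alpha_j\wedge T-[\theta+dd^c\ph]^m_\eta\wedge T=\sum_{\ell=1}^m\binom m\ell\eta^{m-\ell}\wedge\big(a_j^\ell\wedge T-A^\ell T\big),
\]
so it is enough to estimate $a_j^\ell\wedge T-A^\ell T$ for a fixed $\ell\geq1$.

Let $\sigma$ be the primitive of $(\rho')^\ell$ that is the identity near $+\infty$. It is constant near $-\infty$. Put $\sigma_j(t)=\sigma(t+j)-j$. Outside $Z$ the form $b=\gamma+dd^c\ph$ is smooth, and $a_j=\rho_j'(\ph)\,b+\rho_j''(\ph)\,d\ph\wedge d^c\ph$. Since $(d\ph\wedge d^c\ph)^2=0$, we have there
\begin{equation}\label{calc}
a_j^\ell=\big(\sigma_j'(\ph)\,b+\sigma_j''(\ph)\,d\ph\wedge d^c\ph\big)\wedge b^{\ell-1}
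=\big(\sigma_j'(\ph)\,\gamma+dd^c\sigma_j(\ph)\big)\wedge b^{\ell-1}.
\end{equation}

Now let $S=\1_{X\setminus Z}A^{\ell-1}T$. By Proposition~\ref{structure} it belongs to $\A$, and so it is closed. Outside $Z$ the operator $A$ is multiplication by $b$, so $S=b^{\ell-1}\wedge T$ there. It follows that
\[
a_j^\ell\wedge T=\sigma_j'(\ph)\,\gamma\wedge S+dd^c\big(\sigma_j(\ph)S\big)
\]
on all of $X$: outside $Z$ this is \eqref{calc}, and near $Z$ both sides vanish. On the other hand, $A^\ell T=\gamma\wedge S+dd^c(\ph S)$ by definition. Subtracting, and writing $h(t)=\sigma(t)-t$, we get the exact formula
\begin{equation}\label{exact}
a_j^\ell\wedge T-A^\ell T=h'(\ph+j)\,\gamma\wedge S+dd^c\big(h(\ph+j)S\big).
\end{equation}

Choose $\delta$ for $S$ and $K$ as in Proposition~\ref{structure}(ii). The function $h$ vanishes near $+\infty$ and is affine near $-\infty$, so $|h(t)|+|h'(t)|\leq Ce^{-\delta t}$ on $\R$. Thus the action of \eqref{exact} on $\xi$ is bounded by a constant times
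\[
e^{-\delta j}\,\|\xi\|_{C^2}\int_Ke^{-\delta\ph}\,d|S|,
\]
and the integral is finite and independent of $j$.
\end{proof}

\begin{lma}\label{growth}
For each compact $K\subset X$ there is a $C>0$ such that $\|\alpha_j\|_{C^2(K)}\leq Ce^{4mj/c}$ for all $j\geq0$.
\end{lma}

\begin{proof}
The function $F=e^{\ph/c}=|f|^2e^{v/c}$ is smooth on $X$, and
\[
\rho_j(\ph)=\tau_0(e^{j/c}F)-j,\qquad\rho_j'(\ph)=\tau_1(e^{j/c}F),
\]
where $\tau_0(s)=\rho(c\log s)$ and $\tau_1(s)=\rho'(c\log s)$. Both are constant near $s=0$, and for large $s$ they equal $c\log s$ and $1$, respectively. So $\tau_0'$, $\tau_1$ and all their derivatives are bounded on $[0,\infty)$. The $C^2$-norm of $a_j$ involves at most four differentiations, and by the chain rule each of them costs at most a factor $Ce^{j/c}$. Hence $\|\eta+a_j\|_{C^2(K)}\leq Ce^{4j/c}$, and the lemma follows.
\end{proof}

\section{Regularization of mixed products}\label{several}

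We now return to an arbitrary complex manifold $X$ and prove the general result. Theorem~\ref{main} is the case $\theta_k=\eta_k=0$, and Theorem~\ref{twisted} is the case $\theta_k=\eta_k$.

\begin{thm}\label{general}
For $k=1,\dots,r$, let $\ph_k$ be qpsh with analytic singularities, let $\theta_k$ and $\eta_k$ be smooth closed $(1,1)$-forms, and let $m_k\geq1$. Put
\begin{align*}
\alpha_j^{(k)}&=\big(\eta_k+(\rho_j'\circ\ph_k)(\theta_k-\eta_k)+dd^c(\rho_j\circ\ph_k)\big)^{m_k},\\
T_k&=[\theta_k+dd^c\ph_k]^{m_k}_{\eta_k}\wedge\cdots\wedge[\theta_1+dd^c\ph_1]^{m_1}_{\eta_1}.
\end{align*}
For each compact $K\subset X$ there are $C,\delta,M>0$ such that
\begin{equation}\label{estimate}
\big|\big\langle\alpha^{(r)}_{j_r}\wedge\cdots\wedge\alpha^{(1)}_{j_1}-T_r,\ \xi\big\rangle\big|
\leq C\|\xi\|_{C^2}\sum_{k=1}^re^{-\delta j_k+M(j_{k+1}+\cdots+j_r)}
\end{equation}
for all $j_1,\dots,j_r\geq0$ and all test forms $\xi$ with support in $K$. In particular, $\alpha^{(r)}_{j_r}\wedge\cdots\wedge\alpha^{(1)}_{j_1}\to T_r$ along every admissible path.
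\end{thm}

\begin{proof}
By a partition of unity we may assume that $X$ is a domain on which \eqref{local} holds. With $T_0=1$ we have the telescoping sum
\[
\alpha^{(r)}_{j_r}\wedge\cdots\wedge\alpha^{(1)}_{j_1}-T_r
=\sum_{k=1}^r\alpha^{(r)}_{j_r}\wedge\cdots\wedge\alpha^{(k+1)}_{j_{k+1}}\wedge\big(\alpha^{(k)}_{j_k}\wedge T_{k-1}-T_k\big).
\]
The action of the $k$th term on $\xi$ equals the action of $\alpha^{(k)}_{j_k}\wedge T_{k-1}-T_k$ on the test form
\[
\xi_k=\alpha^{(r)}_{j_r}\wedge\cdots\wedge\alpha^{(k+1)}_{j_{k+1}}\wedge\xi,
\]
which has support in $K$. The current $T_{k-1}$ belongs to $\A$ and does not depend on $j_1,\dots,j_r$, so by Lemma~\ref{rate} this action is bounded by $Ce^{-\delta j_k}\|\xi_k\|_{C^2}$. By Lemma~\ref{growth},
\[
\|\xi_k\|_{C^2}\leq Ce^{M(j_{k+1}+\cdots+j_r)}\|\xi\|_{C^2},\qquad M=\max_i4m_i/c_i.
\]
Summing over $k$, and taking the smallest of the $r$ values of $\delta$, gives \eqref{estimate}.

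Along an admissible path we eventually have $j_1\geq\cdots\geq j_r\geq0$. For $k<r$ the $k$th exponent in \eqref{estimate} is then at most $-\delta(j_k-qj_{k+1})$, where $q=rM/\delta$, and the last exponent is $-\delta j_r$. All of them tend to $-\infty$.
\end{proof}

\begin{remark}\label{oneq}
On a given compact set, the proof needs the condition in Definition~\ref{df:adm} for only one value of $q$. For instance, if $X$ is compact and $q$ is large enough, then the convergence holds, at an exponential rate in $\nu$, along the ray $(q^{r-1}\nu,\dots,q\nu,\nu)$, although this is not an admissible path when $r\geq2$.
\end{remark}

The value of $q$ has to depend on the singularities, as the following example shows.

\begin{ex}
On $\C^2$ let $\ph_1=\log|z|^2$ and $\ph_2=\lambda^{-1}\log|zw|^2$, where $\lambda>0$. Then $dd^c\ph_2\wedge dd^c\ph_1=0$, since $\{z=0\}$ lies in the unbounded locus of $\ph_2$. Integrating first in $w$, we see that the positive measure $dd^c(\rho_{j_2}\circ\ph_2)\wedge dd^c(\rho_{j_1}\circ\ph_1)$ has total mass $1/\lambda$. On its support,
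\[
\log|z|^2=-j_1+O(1)\quad\text{and}\quad\log|w|^2=j_1-\lambda j_2+O(1).
\]
Along the ray $(j_1,j_2)=(q\nu,\nu)$ it therefore tends to $0$ if $q>\lambda$, but to $1/\lambda$ times the point mass at the origin if $0<q<\lambda$.
\end{ex}

\begin{thebibliography}{AESWY}

\bibitem[ABW]{ABW} M.~Andersson, Z.~B\l{}ocki and E.~Wulcan, \emph{On a Monge-Amp\`ere operator for plurisubharmonic functions with analytic singularities}, Indiana Univ. Math. J. \textbf{68} (2019); arXiv:1705.09274.

\bibitem[AESWY]{AESWY} M.~Andersson, D.~Eriksson, H.~Samuelsson Kalm, E.~Wulcan and A.~Yger, \emph{Global representation of Segre numbers by Monge-Amp\`ere products}, Math. Ann. \textbf{380} (2021); arXiv:1812.03054.

\bibitem[AWW]{AWW} M.~Andersson, D.~Witt Nystr\"om and E.~Wulcan, \emph{Non-pluripolar energy and the complex Monge-Amp\`ere operator}, J. Reine Angew. Math. \textbf{792} (2022); arXiv:2106.10883.

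\bibitem[AW]{AW} M.~Andersson and E.~Wulcan, \emph{Green functions, Segre numbers, and King's formula}, Ann. Inst. Fourier \textbf{64} (2014), 2639--2657.

\bibitem[BT1]{BT1} E.~Bedford and B.~A.~Taylor, \emph{The Dirichlet problem for a complex Monge-Amp\`ere equation}, Invent. Math. \textbf{37} (1976), 1--44.

\bibitem[BT2]{BT2} E.~Bedford and B.~A.~Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem[BS]{BS} J.-E.~Bj\"ork and H.~Samuelsson, \emph{Regularizations of residue currents}, J. Reine Angew. Math. \textbf{649} (2010); arXiv:0811.2158.

\bibitem[B1]{B1} Z.~B\l{}ocki, \emph{Equilibrium measure of a product subset of $\C^n$}, Proc. Amer. Math. Soc. \textbf{128} (2000), 3595--3599.

\bibitem[B2]{B2} Z.~B\l{}ocki, \emph{On the complex Monge-Amp\`ere operator for quasi-plurisubharmonic functions with analytic singularities}, Bull. Lond. Math. Soc. \textbf{51} (2019).

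\bibitem[CH]{CH} N.~Coleff and M.~Herrera, \emph{Les courants r\'esiduels associ\'es \`a une forme m\'eromorphe}, Lecture Notes in Math. \textbf{633}, Springer, 1978.

\bibitem[D]{D} J.-P.~Demailly, \emph{Complex Analytic and Differential Geometry}, online book, 2012.

\bibitem[LRSW]{LRSW} R.~L\"ark\"ang, H.~Raufi, M.~Sera and E.~Wulcan, \emph{Chern forms of hermitian metrics with analytic singularities on vector bundles}, Indiana Univ. Math. J. \textbf{71} (2022); arXiv:1802.06614.

\bibitem[LS]{LS} R.~L\"ark\"ang and H.~Samuelsson Kalm, \emph{Various approaches to products of residue currents}, J. Funct. Anal. \textbf{264} (2013); arXiv:1005.2056.

\bibitem[LSW]{LSW} R.~L\"ark\"ang, M.~Sera and E.~Wulcan, \emph{On a mixed Monge-Amp\`ere operator for quasiplurisubharmonic functions with analytic singularities}, Bull. Lond. Math. Soc. \textbf{52} (2020); arXiv:1907.01386.

\bibitem[P]{P} M.~Passare, \emph{A calculus for meromorphic currents}, J. Reine Angew. Math. \textbf{392} (1988), 37--56.

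\end{thebibliography}

\end{document}
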